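# TOPOLOGICAL DEFECTS FROM A QUENCH IN A WEAKLY DISORDERED MEDIUM

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

**The freeze-out estimate of defect production presumes that the critical temperature is the same throughout the sample. We remove this assumption and solve the nonlinear stochastic Landau-Ginzburg quench in the limit of weak noise. Gaussian or similar unbounded variations of the critical temperature, however small their variance, change the domain size from $\tau_Q^{1/4}$ to $\tau_Q^{1/2}$, up to an explicit logarithm. This holds over a range of quench times $\tau_Q$ which widens without bound as the noise is reduced. Independent domains and the geodesic rule are derived from the equation of motion. They yield asymptotically exact densities of walls, vortices, strings and monopoles, as well as the full distribution of the winding number in a ring.**

## 1. INTRODUCTION

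Distant parts of a cooling universe cannot agree on how to break a symmetry, and their disagreement survives as walls, strings or monopoles. Kibble (1976) pictured the outcome as a mosaic of domains with independently chosen vacua. If the field interpolates between neighbors along the shortest path (the "geodesic rule"), counting defects becomes a problem in geometry (Vachaspati and Vilenkin, 1984).

Zurek (1985; 1996) supplied the size of the domains and brought the question into the laboratory. Critical slowing down selects a length $\hat\xi$, equal to $\xi_0(\tau_Q/\tau_0)^{1/4}$ for overdamped Landau-Ginzburg dynamics. The density of vortex lines should then fall as $\tau_Q^{-1/2}$, and the typical winding number in a ring as $\tau_Q^{-1/8}$. Later work sharpened these estimates for weak noise. The order parameter saturates after a delay, and defects are counted as zeros of the Gaussian field amplified in the meantime, which gives prefactors and a logarithm of the noise (Lythe, 1996; Moro and Lythe, 1999; Chesler, García-García, and Liu, 2015). Hairer, Lê, and Rosati (2023) proved the corresponding statement for a real field with small random initial data. All of this concerns a uniform medium.

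Real samples are not uniform, as Zurek (1996) stressed for superconductors. A smooth temperature profile is known to suppress defects when the transition front moves slowly (Kibble and Volovik, 1997; Dziarmaga, Laguna, and Zurek, 1999; del Campo, Kibble, and Zurek, 2013). Randomness has been studied in the quantum Ising chain, where it leads to a logarithmic law (Dziarmaga, 2006; Caneva, Fazio, and Santoro, 2007). Polycrystals have been treated by averaging over decoupled grains (Haas *et al.*, 2026). We know of no derivation of the defect density for a connected Landau-Ginzburg medium with a random critical temperature.

Our aim is to give one, with the nonlinearity retained. Let $\theta$ be the noise strength, $\sigma$ the strength of Gaussian disorder, and $\tau$ the quench time, all in units set by the grain size. We shall prove that the domain size in $d$ dimensions is

$$
L\simeq\frac{\sqrt{\sigma\tau\Lambda}}{[\,d\ln(\tau\Lambda)\,]^{3/4}},\qquad \Lambda=\ln(1/\theta), \tag{1.1}
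$$

as $\theta\to0$ with $\tau$ in the range (2.3) below. The vortex line density in a large three-dimensional sample is then $\pi/(30L^2)$. The variance of the winding number in a long ring of circumference $C$ is $C/(24L)$.

Two ingredients come from elsewhere. Linear growth in a random potential is dominated by a few localized modes (Gärtner, König, and Molchanov, 2007; König *et al.*, 2009). Competing peaks divide space into cells, as Molchanov, Surgailis, and Woyczynski (1997) found for forced Burgers turbulence. What has to be shown here is that each cell acquires a single, independent vacuum, and that the nonlinear evolution preserves both these choices and the geodesic rule between them.

Section 2 describes the model and its static properties. Section 3 follows the quench and counts the defects. Section 4 treats the ring. Implications for experiments are taken up in Section 5, and the limits of the result in Section 6.

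## 2. SYMMETRY BREAKING IN A DISORDERED MEDIUM

**The Model**

Consider a medium made of cubic grains of side $b$. We measure length in units of $b$, time in units of $\tau_0b^2/\xi_0^2$, and relative temperature in units of $\xi_0^2/b^2$. The quench time becomes $\tau=(\hat\xi/b)^4\propto\tau_Q$. An order parameter $\psi$ with $N$ real components obeys

$$
\partial_t\psi=\nabla^2\psi+\Big(\frac t\tau+V(x)\Big)\psi-|\psi|^2\psi+\sqrt{2\theta}\,\partial_tW \tag{2.1}
$$

in a periodic box of side $C$ in $d$ dimensions. The noise $\partial_tW$ has independent components. Each is space-time white noise convolved in space with a fixed smooth, even, compactly supported kernel $\kappa\ge0$ of unit integral.

The local shift of the critical temperature is

$$
V(x)=\sum_z\omega_z\,v(x-z), \tag{2.2}
$$

with $z$ running over the centers of the grains. The profile $0\le v\le1$ is smooth and supported inside the open unit cube. It reaches the value 1 at a single point, where its Hessian is nondegenerate. The $\omega_z$ are independent, with a common symmetric continuous distribution for which

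$$
r(w)=-\frac{d}{dw}\ln\mathrm{Prob}(\omega>w)\simeq r_0w^{\gamma-1}\quad(w\to\infty),\qquad \gamma\ge1,\quad r_0>0 .
$$

Here and below $\simeq$ means that the ratio tends to one. A Gaussian of variance $\sigma^2$ has $\gamma=2$ and $r_0=\sigma^{-2}$.

We keep this distribution fixed and let $\theta\to0$. The quench time may be fixed, or may vary in any way subject to

$$
\Lambda^{-1+\delta_0}\le\tau\le\Lambda^{1-\delta_0} \tag{2.3}
$$

for some fixed $\delta_0>0$. A clean sample would saturate at approximately the time and the distance below $T_c$ given by

$$
t_*=\sqrt{\tau\Lambda},\qquad \epsilon_*=t_*/\tau .
$$

Both lie between $\Lambda^{\delta_0/2}$ and $\Lambda$, and $t_*\epsilon_*=\Lambda$. We start well inside the symmetric phase, with $\psi=W=0$ at $t=-t_*$.

The disorder brings in four more scales $h$, $a$, $S$ and $L$:

$$
\mathrm{Prob}(\omega>h)=t_*^{-d},\qquad a=\frac1{r(h)},\qquad S=a\,t_*,\qquad L\simeq\frac{S}{\sqrt h}. \tag{2.4}
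$$

As we shall see, $h$ is the growth rate of the best modes, $a$ is the spacing of these rates, and $\sqrt h$ is the rate at which the modes decay in space. An advantage $e^{S}$ gained by time $t_*$ is thus lost over the distance $L$.

Note that $h\simeq(\gamma d\ln t_*/r_0)^{1/\gamma}\to\infty$, while $a\simeq h^{1-\gamma}/r_0$ stays bounded. In the Gaussian case Eq. (2.4) reduces to Eq. (1.1).

We take $C=YL$ with $Y>0$ fixed, adjusting $L$ by a factor $1+o(1)$ so that $C$ is an integer. The rescaled position $y=x/L$ lives on a torus of side $Y$. Distance on it is written $|y-y'|$, and its diameter is $R$. The symbol $\mathcal P$ stands for any factor bounded by a fixed power of $t_*$, so that $\mathcal P\le e^{o(S)}$.

**Rare Grains**

Define $h'$ by $\mathrm{Prob}(\omega>h')=L^{-d}$. Since $\ln L\simeq\ln t_*$, we have $h'\simeq h$, and

$$
L^d\,\mathrm{Prob}(\omega>h'+au)=\exp\Big(-\int_{h'}^{h'+au}r(w)\,dw\Big)\to e^{-u}.
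$$

Consequently the points $\big(z/L,(\omega_z-h')/a\big)$ converge in law to a Poisson process $\{(y_j,u_j)\}$ with intensity

$$
e^{-u}\,dy\,du. \tag{2.5}
$$

We order it so that $u_1>u_2>\dots$. The grain with the $j$th largest strength $\omega_{(j)}$ is denoted by $Q_j$, and its center by $z_j$.

Fix a small $\eta>0$ and call a grain *exceptional* if $|\omega_z|>\eta h$. This has probability $t_*^{-d\eta^\gamma+o(1)}$. Put $\rho=\ln t_*$ and choose an integer $n_0>\eta^{-\gamma}$. There are $t_*^{d+o(1)}$ grains, so a union bound shows that, with probability tending to one,

$$
|V|\le2h,\quad\text{and no ball of radius }\rho\text{ meets more than }n_0\text{ exceptional grains.} \tag{2.6}
$$

We adopt the following convention about limits. By Skorokhod's representation and the Borel-Cantelli lemma, every sequence $\theta\to0$ has a subsequence which can be realized on one probability space so that the points above converge almost surely. Countably many events of probability tending to one, such as (2.6) for rational $\eta$, may also be assumed to hold eventually. All limits below are meant in this sense, which implies convergence in law. Constants $c>0$ and those implicit in $O(\cdot)$ may depend on the limiting configuration.

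**Localized Modes**

Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of $H=\nabla^2+V$, with real normalized eigenfunctions $\phi_j$. We need them only for fixed $j$.

Begin with one grain $Q$. Choose a smooth $0\le\chi\le1$, supported inside $Q$ and equal to 1 near the support of $v$. Suppose $(\nabla^2+wv)\phi=\lambda\phi$ in $Q$, with $\lambda$ large and no boundary condition imposed.

Around each point where $\nabla\chi\neq0$ there is a ball of fixed radius in which $\nabla^2\phi=\lambda\phi$. The mean of such a solution over the ball is its central value times a Bessel factor larger than $e^{c\sqrt\lambda}$. Hence $\phi$ is exponentially small at these points, and by interior estimates so is $\nabla\phi$. Therefore

$$
\|(\nabla^2+wv-\lambda)\chi\phi\|_2\le e^{-c\sqrt\lambda}\,\|\phi\|_{L^2(Q)}. \tag{2.7}
$$

We also use the harmonic approximation theorem (Simon, 1983). For our profile $v$ it states that the two highest eigenvalues of $\nabla^2+wv$ on $\mathbb R^d$ are $w-e_i\sqrt w+o(\sqrt w)$, with constants $e_1<e_2$.

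Let $\mu(w)$ be the top Dirichlet eigenvalue in $Q$. Any combination $\phi$ of Neumann eigenfunctions with eigenvalues above $w/2$ satisfies $\|\chi\phi\|_2^2\ge\int v\phi^2\ge\frac12\|\phi\|_2^2$. By Eq. (2.7), multiplication by $\chi$ thus turns such eigenfunctions into approximate eigenfunctions of both the Dirichlet and the whole-space problems, and keeps them uniformly linearly independent.

It follows that the top Neumann eigenvalue exceeds $\mu(w)$ by at most $e^{-c\sqrt w}$. It also follows that the second one exceeds the second whole-space eigenvalue by at most 1, and so lies below $\mu(w)-c\sqrt w$. Finally, $\mu$ is convex with $\mu(w)/w\to1$, so $\mu'(w)\to1$.

Now impose Dirichlet or Neumann conditions on the faces of all grains. The min-max principle places $\lambda_j$ between the $j$th eigenvalues of these two decoupled problems. Since $e^{-c\sqrt h}\ll a\ll\sqrt h$, we obtain

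$$
\lambda_j=\mu(\omega_{(j)})+o(a)\simeq h,\qquad \frac{\lambda_j-\lambda_1}{a}\to u_j-u_1. \tag{2.8}
$$

In particular, $\lambda_j$ is at a distance of at least $ca$ from the Dirichlet spectrum of every grain $Q\ne Q_j$. For such grains Eq. (2.7) gives

$$
\|\chi\phi_j\|_{L^2(Q)}\le(ca)^{-1}e^{-c\sqrt h}\,\|\phi_j\|_{L^2(Q)}. \tag{2.9}
$$

To bound the tails of $\phi_j$ we use the method of Agmon (1982). Let $F(x)$ be $\sqrt{(1-2\eta)h}$ times the least length which a path from $z_j$ to $x$ must cover outside the exceptional grains. By (2.6), a path from the center to the boundary of a ball of radius $\rho$ covers at least $\rho-n_0\sqrt d$ outside them. Hence

$$
F(x)\ge(1-o(1))\sqrt{(1-2\eta)h}\,\big(|x-z_j|-\rho\big).
$$

Multiply the eigenvalue equation by $e^{2F}\phi_j$ and integrate. With $g=e^F\phi_j$ this yields

$$
\int|\nabla g|^2+\int\big(\lambda_j-V-|\nabla F|^2\big)g^2=0 .
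$$

On an ordinary grain the bracket is at least $(\eta-o(1))h>1$. On an exceptional grain $Q\ne Q_j$ the function $F$ is constant, and Eq. (2.9) gives $\int_QVg^2\le o(1)\int_Qg^2$. Every grain other than $Q_j$ therefore contributes at least $\int_Qg^2$. On $Q_j$ we have $F=0$, and the contribution is at least $-2h$.

Thus $\int g^2\le2h+1$. Local elliptic estimates make this a pointwise bound at the cost of a factor $\mathcal Pe^{\sqrt h}$. As $\eta$ is arbitrary,

$$
|\phi_j(Ly)|\le\exp\big(-S|y-y_j|+o(S)\big) \tag{2.10}
$$

uniformly in $y$.

For a bound in the other direction, let $f_j\ge0$ be the normalized top Dirichlet mode of $Q_j$, extended by zero. The Feynman-Kac formula and Jensen's inequality give

$$
e^{sH}(x,x')\ge(4\pi s)^{-d/2}\exp\Big(-\frac{|x-x'|^2}{4s}+\int_0^s\langle V(B_{s'})\rangle\,ds'\Big),
$$

where $B$ is the Brownian bridge from $x$ to the nearest periodic image of $x'$.

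For $\rho^2\le s'\le s-\rho^2$ the bridge is spread over a distance of at least $\rho$. By (2.6) it then lies in an exceptional grain with probability $O(\rho^{-d})$. The integral is therefore at least $-2\eta hs-4h\rho^2$.

Choose $s=1+|x-z_j|/(2\sqrt h)$, which is $o(t_*)$. For the remaining time use $e^{tH}f_j\ge e^{t\mu(\omega_{(j)})}f_j$, and note that $\int f_j\ge1/\|f_j\|_\infty\ge1/\mathcal P$. For $x'\in Q_j$, the loss in the exponent relative to $t_*\lambda_j$ is at most

$$
\frac{|x-x'|^2}{4s}+s(\lambda_j+2\eta h)+o(S)=(1+\eta)\sqrt h\,|x-z_j|+o(S).
$$

Letting $\eta\to0$ we find, uniformly in $y$,

$$
\big(e^{t_*H}f_j\big)(Ly)\ge\exp\big(t_*\lambda_j-S|y-y_j|-o(S)\big). \tag{2.11}
$$

Lastly, let $\Pi_K$ be the projection which removes the first $K\ge0$ modes. For fixed $K$ and all $t\ge0$,

$$
\|e^{tH}\Pi_Kf\|_\infty\le\mathcal P\,e^{t\lambda_{K+1}}\|f\|_\infty. \tag{2.12}
$$

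For $t\ge1/h$ this follows from the spectral theorem, since $\|f\|_2\le C^{d/2}\|f\|_\infty$ and $e^{H/h}$ maps $L^2$ to $L^\infty$ with norm $O(h^{d/4})$. For $t<1/h$, the operators $e^{tH}$ and $\Pi_K$ have norms at most $e^2$ and $\mathcal P$ on $L^\infty$.

**Seeds and Their Cells**

The competition between modes is described by

$$
M(y)=\max_j\big(u_j-|y-y_j|\big),\qquad J_\delta(y)=\{j:\ u_j-|y-y_j|\ge M(y)-\delta\}. \tag{2.13}
$$

The *cell* of $j$ is the set where $j\in J_0(y)$. These cells form a tessellation of the Johnson-Mehl type (Møller, 1992; see also Dombry and Kabluchko, 2018).

Call $j$ a *seed* if $u_j=M(y_j)$. The function $M$ has Lipschitz constant 1. An index which is not a seed therefore falls short of the maximum everywhere by at least $M(y_j)-u_j$.

Since $M\ge u_1-R$, we can fix $K$ with $u_{K+1}<u_1-R-1\le M-1$. Next fix $0<\delta_1<1$, smaller than half of every distance among $y_1,\dots,y_K$ and smaller than $M(y_j)-u_j$ for each non-seed $j\le K$. Then $J_{\delta_1}(y)$ contains only seeds.

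Take $j\in J_{\delta_1}(y)$. Expand the left side of Eq. (2.11) in eigenfunctions and divide by $\exp(t_*\lambda_1-Su_1)$. By Eq. (2.8), and up to factors $e^{o(S)}$, the sum is at least

$$
e^{S(u_j-|y-y_j|)}\ge e^{S(M-\delta_1)} .
$$

A term with $i\le K$, $i\ne j$, contains $\phi_i(Ly)\int\phi_if_j$. By Eq. (2.10), applied to both factors, it is at most $e^{S(M-2\delta_1)}$. By Eq. (2.12), the modes beyond $K$ contribute at most $e^{S(M-1)}$.

The term $i=j$ must therefore carry the sum. Choosing the sign of $\phi_j$ so that $0\le\int\phi_jf_j\le1$, we conclude that

$$
\phi_j(Ly)=+\exp\big(-S|y-y_j|+o(S)\big)\quad\text{whenever } j\in J_{\delta_1}(y). \tag{2.14}
$$

A mode may have nodes, but it has none where it is competitive. This positivity is the origin of the geodesic rule.

For a seed, Eq. (2.14) covers the ball $|y-y_j|\le\delta_1/2$, outside which Eq. (2.10) makes $\phi_j$ exponentially small. Hence

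$$
\int\phi_j\ge e^{-o(S)}. \tag{2.15}
$$

## 3. QUENCHING A DISORDERED SAMPLE

**Growth of the Seeds**

Without the cubic term, Eq. (2.1) has the propagator $U(t,s)=e^{(t^2-s^2)/2\tau}e^{(t-s)H}$. After an integration by parts its solution reads

$$
\psi_{\rm lin}(t)=\sqrt{2\theta}\,\Big[W(t)+\int_{-t_*}^tU(t,s)\,(H+s/\tau)\,W(s)\,ds\Big].
$$

By the Sobolev and Doob inequalities, $W$ and its first two spatial derivatives are bounded by $\mathcal P$ up to time $2t_*$, with probability tending to one. Define

$$
G_j(t)=\sqrt\theta\,\exp\big[(t+\tau\lambda_j)_+^2/2\tau\big],
$$

where the subscript $+$ denotes the positive part. Equation (2.12) bounds the norm of $U(t,s)\Pi_K$ by $\mathcal PG_{K+1}(t)/G_{K+1}(s)$, and likewise with $K=0$. Therefore

$$
\|\psi_{\rm lin}(t)\|_\infty\le\mathcal PG_1(t),\qquad\|\Pi_K\psi_{\rm lin}(t)\|_\infty\le\mathcal PG_{K+1}(t). \tag{3.1}
$$

We follow this stage until the time $t_1$ at which $G_1(t_1)=e^{-(R+1)S}$. Since $S/\Lambda=a/\epsilon_*\to0$,

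$$
t_*-t_1=\tau\lambda_1+O(\tau a)\simeq\tau h\ll t_*. \tag{3.2}
$$

As long as $\|\psi\|_\infty$ stays below twice the first bound in Eq. (3.1), Duhamel's formula gives

$$
\|\psi(t)-\psi_{\rm lin}(t)\|_\infty\le\mathcal P\,G_1(t)\int_{-t_*}^tG_1(s)^2ds\le\mathcal P\,G_1(t)^3. \tag{3.3}
$$

For $t\le t_1$ this is exponentially small compared with $G_1(t)$. By continuity, Eq. (3.3) holds up to $t_1$, and $\|\psi(t_1)\|_\infty\le1$.

The coefficient of $\phi_j$ in $\psi_{\rm lin}(t_1)$ is $G_j(t_1)Z_j$, where

$$
Z_j=\sqrt2\int_{-t_*}^{t_1}e^{-(s+\tau\lambda_j)^2/2\tau}\,d\Big(\int\phi_jW\Big),\qquad \frac{G_j(t_1)}{G_1(t_1)}=e^{S(u_j-u_1)+o(S)}.
$$

The $Z_j$ are jointly Gaussian isotropic vectors, with variance $\simeq2\sqrt{\pi\tau}\,\|\kappa*\phi_j\|_2^2$ per component. Now

$$
1\ge\|\kappa*\phi_j\|_2\ge C^{-d/2}\int\phi_j .
$$

All of the variances are thus at most $\mathcal P$, and by Eq. (2.15) those of the seeds are at least $e^{-o(S)}$. By Eq. (2.10), covariances between different seeds are at most $e^{-2\delta_1S+o(S)}$.

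For seeds, then, $|Z_j|=e^{o(S)}$, and the directions $Z_j/|Z_j|$ converge in total variation to independent uniform unit vectors $\vec n_j$. This holds conditionally on the sample. Within our convention we may identify the directions with $\vec n_j$ and take them to be independent of the Poisson process.

We now combine Eqs. (2.10), (2.14), (3.1) and (3.3). For each fixed $0<\delta\le\delta_1$, uniformly in $y$,

$$
\psi(t_1,Ly)=e^{S(M(y)-u_1-R-1)}\Big[\sum_{j\in J_\delta(y)}b_j(y)\,\vec n_j+O(e^{-\delta S/2})\Big], \tag{3.4}
$$

where all $b_j>0$ and $\max_jb_j=e^{o(S)}$.

**Saturation**

The amplitude in Eq. (3.4) varies exponentially across a cell, so its center saturates well before its boundary. The cubic term can no longer be treated as a perturbation. We rely instead on the fact that it multiplies all components of $\psi$ by the same real factor.

Set

$$
t_2=t_*+\frac{L}{\sqrt{\epsilon_*}\,\ln t_*},\qquad\Delta=t_2-t_1 .
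$$

Because $\epsilon_*$ grows as a power of $t_*$, Eq. (3.2) implies $\Delta\simeq t_2-t_*$ and

$$
S\ll\epsilon_*\Delta\ll\min\big(\Lambda,\ L^2/\Delta\big). \tag{3.5}
$$

On $[t_1,t_2]$ the largest and smallest values $\epsilon_\pm$ of $t/\tau+V$ both satisfy $\epsilon_\pm\simeq\epsilon_*$.

First we dispose of the noise. Let $\tilde\psi$ solve Eq. (2.1) without noise, starting from $\psi(t_1)$. The maximum principle gives $|\tilde\psi|^2\le\epsilon_+$. Put $\zeta=\sqrt{2\theta}\,[W(t)-W(t_1)]$. Then $\tilde\psi+\zeta$ solves the full Eq. (2.1) up to a residual bounded by $\mathcal P\sqrt\theta$.

The map $\psi\mapsto|\psi|^2\psi$ is the gradient of a convex function, so the cubic term cannot increase the distance between two solutions. The maximum principle, applied to $|\psi-\tilde\psi-\zeta|$, yields

$$
\|\psi-\tilde\psi\|_\infty\le\mathcal P\sqrt\theta\,e^{\epsilon_+\Delta}\le\theta^{1/3}\quad\text{on }[t_1,t_2]. \tag{3.6}
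$$

Next, take a point $y_0$ and a unit vector $\vec e$ such that

$$
\beta=\min_{j\in J_0(y_0)}\vec e\cdot\vec n_j>0 .
$$

Choose $\delta\le\delta_1$ so small that $J_\delta(y)\subset J_0(y_0)$ for $|y-y_0|\le3\delta$. For $0<\beta'<\beta$ define

$$
\Gamma(\psi)=\vec e\cdot\psi-\beta'|\psi| .
$$

This function is positively homogeneous and superadditive. At time $t_1$ we have $\Gamma\ge-2$ everywhere. For $|y-y_0|\le3\delta$, Eq. (3.4) gives $\Gamma\ge e^{-c_1S}$, with $c_1=2R+2$.

Each component of $\tilde\psi$ solves the same linear heat equation, with a potential $t/\tau+V-|\tilde\psi|^2$ of modulus at most $\epsilon_+$. Its kernel lies between $e^{-\epsilon_+\Delta}$ and $e^{\epsilon_+\Delta}$ times the free heat kernel. We apply superadditivity and split the integral over initial points at the distance $\delta L$. For $|y-y_0|\le2\delta$ and $t_1\le t\le t_2$ this gives

$$
\Gamma\big(\tilde\psi(t,Ly)\big)\ge\tfrac12e^{-\epsilon_+\Delta-c_1S}-O\big(e^{\epsilon_+\Delta-c\delta^2L^2/\Delta}\big)>0, \tag{3.7}
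$$

where the last step uses Eq. (3.5).

Thus $X=\vec e\cdot\tilde\psi$ exceeds $\beta'|\tilde\psi|$ throughout this region. Consequently

$$
\partial_tX\ge\nabla^2X+\big(\epsilon_--X^2/\beta'^2\big)X .
$$

Let $\Phi$ be the lowest Dirichlet mode of $-\nabla^2$ in the unit ball, with eigenvalue $e_0$ and $\Phi(0)=\max\Phi=1$. For $|y-y_0|\le\delta$, the function $\alpha(t)\Phi(x-Ly)$ is a subsolution lying below $X$, provided that

$$
\dot\alpha=\big(\epsilon_--e_0-\alpha^2/\beta'^2\big)\alpha,\qquad\alpha(t_1)=e^{-c_1S}.
$$

By Eq. (3.2), $\epsilon_*(t_*-t_1)\simeq ht_*\gg S$. Hence $\alpha\simeq\beta'\sqrt{\epsilon_*}$ for all $t\ge t_*$. Since $\beta'<\beta$ was arbitrary, Eq. (3.6) leads to

$$
\vec e\cdot\psi(t,Ly)\ge(\beta-o(1))\sqrt{\epsilon_*},\qquad|\psi|\le(1+o(1))\sqrt{\epsilon_*}, \tag{3.8}
$$

uniformly for $|y-y_0|\le\delta$ and $t_*\le t\le t_2$.

**The Frozen-Out Configuration**

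Let $D$ be the closed set of points $y$ at which the convex hull of $\{\vec n_j:j\in J_0(y)\}$ contains the origin. Introduce also the field

$$
\Psi_\delta(y)=\sum_j\big(\delta+u_j-|y-y_j|-M(y)\big)_+\,\vec n_j .
$$

For small $\delta$ it points along $\vec n_j$ inside cell $j$, and it follows the geodesic rule across the boundaries. We have arrived at our main result.

*For the model (2.1)–(2.3), in the limit $\theta\to0$ and uniformly for $t_*\le t\le t_2$:*

*(i) $\psi(t,Ly)/\sqrt{\epsilon_*}\to\vec n_j$ locally uniformly on the set where $J_0(y)=\{j\}$. The cells are those of Eqs. (2.5) and (2.13), and the $\vec n_j$ are independent and uniformly distributed.*

*(ii) On each compact set disjoint from $D$ we have $|\psi|\ge c\sqrt{\epsilon_*}$. There $\psi$ is homotopic, through nonvanishing fields, to $\Psi_\delta$ for every sufficiently small $\delta$.*

*(iii) Let $N\le d$. Where exactly $N+1$ cells meet transversally, $\psi$ has topological charge $\pm1$ around the junction if the junction belongs to $D$, and zero otherwise. The first alternative has probability $2^{-N}$.*

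Statement (i) is Eq. (3.8) with $\vec e=\vec n_j$.

For (ii), each $y_0\notin D$ admits a separating vector $\vec e$ with $\beta>0$. Near $y_0$ both $\psi$ and $\Psi_\delta$ have a positive component along $\vec e$, so the straight interpolation between them never vanishes. Finitely many such neighborhoods cover the compact set.

For (iii), take a small $N$-dimensional disk transverse to the junction. The $N+1$ numbers $u_j-|y-y_j|$, less their mean, serve as coordinates $\xi_j$ on it. On its boundary at most $N$ cells meet at any point. Since any $N$ of the $\vec n_j$ are almost surely linearly independent, the boundary avoids $D$ and (ii) applies.

For small $\delta$, the normalized weights $\pi_j$ in $\Psi_\delta$ map this boundary to the boundary of a simplex. The weights are ordered in the same way as the $\xi_j$ and are not all equal, so $\sum_j\big(\pi_j-\frac1{N+1}\big)\xi_j>0$. The map therefore has degree one. It follows that $\sum_j\pi_j\vec n_j$ has degree $\pm1$ if the $\vec n_j$ surround the origin, and zero otherwise.

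The probability is that of Wendel (1962). The $N+1$ vectors obey a single linear relation, and exactly two of the $2^{N+1}$ equally likely ways of reversing them give all its coefficients the same sign.

**Density of Defects**

At a resolution which is an arbitrarily small fraction of $L$, the defects are thus the set $D$. We compute its mean size by a standard method of stochastic geometry (cf. Møller, 1992).

Suppose that $N+1$ Poisson points tie at $y$ with the common value $M$, so that $u_j=M+|y-y_j|$. Let $\vec g_j$ be the unit gradient of $|y-y_j|$, and let $\mathcal V$ be the $N$-volume of the simplex with vertices $\vec g_j$. The Jacobian of the $N$ differences between the distances is $N!\,\mathcal V$.

No other point exceeds the value $M$ at $y$ with probability $\exp(-Ae^{-M})$, where $A=\int e^{-|y|}dy$. The Mecke and coarea formulas then give the mean $(d-N)$-dimensional measure of the junctions per unit rescaled volume:

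$$
\frac{N!\,\langle\mathcal V\rangle}{(N+1)!}\int_{-\infty}^\infty\big(Ae^{-M}\big)^{N+1}e^{-Ae^{-M}}dM=\frac{N!}{N+1}\langle\mathcal V\rangle .
$$

In $\langle\mathcal V\rangle$ the displacements $y-y_j$ are independent, with density $e^{-|y-y_j|}/A$. The same formulas assign zero measure to junctions where the Jacobian vanishes or is undefined, or where a further cell takes part.

Multiplying by $2^{-N}$ and restoring the scale, we obtain the defect density

$$
\ell=\frac{N!\,\langle\mathcal V\rangle}{2^N(N+1)}\;\frac1{L^N}. \tag{3.9}
$$

This holds for every $Y$. For a large sample, $Y\to\infty$, the $\vec g_j$ become uniform on the unit sphere. The mean volumes of such simplices are classical (Miles, 1971), and they give:

| Defect | $d$ | $N$ | $\langle\mathcal V\rangle$ | $\ell$ |
|---|---|---|---|---|
| Kinks | 1 | 1 | $1$ | $1/(4L)$ |
| Vortices in a film | 2 | 2 | $3/(2\pi)$ | $1/(4\pi L^2)$ |
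| Walls | 3 | 1 | $4/3$ | $1/(3L)$ |
| Vortex lines | 3 | 2 | $\pi/5$ | $\pi/(30L^2)$ |
| Monopoles | 3 | 3 | $4\pi/105$ | $\pi/(140L^3)$ |

The grain profile and the noise kernel have dropped out, and the distribution of the $\omega_z$ enters only through $L$. For vortex lines and Gaussian disorder,

$$
\ell\simeq\frac{\pi}{30}\,\frac{[\,3\ln(\tau\Lambda)\,]^{3/2}}{\sigma\,\tau\Lambda}. \tag{3.10}
$$

For comparison, the linear field of a clean sample has correlations $\exp(-x^2/8t_*)$, and its zero lines have density $1/(4\pi\sqrt{\tau\Lambda})$. Disorder doubles the exponent. For every $\sigma>0$, the ratio of Eq. (3.10) to the clean value tends to zero.

## 4. WINDING NUMBERS IN ANNULAR GEOMETRY

For a thin ring, $d=1$ and $N=2$. The cells are arcs, one for each seed. Almost surely they meet in pairs and no two phases are opposite, so $D$ is empty. By (ii), $\psi$ has no zeros, and its winding number $n_w$ is the sum of the shortest phase steps between consecutive seeds, divided by $2\pi$. It remains to find the distribution of the number $\mathcal N$ of seeds.

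**Number of Domains**

Unroll the ring and set

$$
p=e^{(y-u)/2},\qquad q=e^{-(y+u)/2},\qquad m=\frac Y2=\frac{C}{2L}.
$$

The intensity (2.5) becomes $2\,dp\,dq$, and one circuit of the ring maps $(p,q)$ to $(e^mp,e^{-m}q)$. Point $i$ prevents $j$ from being a seed when $u_i-u_j>|y_i-y_j|$. In the new variables this says that $p_i<p_j$ and $q_i<q_j$.

A configuration of $n$ seeds is therefore a periodic staircase,

$$
1\le p_1<\dots<p_n<e^m,\qquad q_0\equiv e^mq_n>q_1>\dots>q_n,
$$

with no Poisson points beneath it. With $p_{n+1}=e^mp_1$, the empty area per period is

$$
\sum_{j=1}^nq_j(p_{j+1}-p_j)=\sum_{j=1}^np_js_j,\qquad s_j=q_{j-1}-q_j .
$$

The linear map from $(q_j)$ to $(s_j)$ takes the allowed region onto the positive orthant. Its determinant has modulus $e^m-1$. Hence

$$
\mathrm{Prob}(\mathcal N=n)=\frac1{e^m-1}\int\prod_{j=1}^n2e^{-2p_js_j}\,ds_j\,dp_j=\frac{m^n}{n!\,(e^m-1)},\qquad n\ge1. \tag{4.1}
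$$

The number of domains is a Poisson variable conditioned to be positive.

**Distribution of the Winding Number**

Given $\mathcal N=n$, measure the phase steps in turns. Any $n-1$ of them are independent and uniform on $(-\frac12,\frac12)$, and $n_w$ is the integer nearest to their sum. The probability that $n_w=k$ is thus $B_n(k)$, where $B_n$ is the density of a sum of $n$ such independent variables. This is the known law for a prescribed number of merging condensates (Aidelsburger *et al.*, 2017).

Combining it with Eq. (4.1), we find that as $\theta\to0$

$$
\mathrm{Prob}(n_w=k)\to\frac1{e^m-1}\sum_{n\ge1}\frac{m^n}{n!}\,B_n(k). \tag{4.2}
$$

For $n\le2$ there is no winding. For $n\ge3$ the steps are pairwise independent, so the variance is $n/12$. The limiting distribution (4.2) therefore has

$$
\langle n_w^2\rangle=\frac m{12}\Big(1-\frac m{e^m-1}\Big)\simeq
\begin{cases}C/(24L), & C\gg L,\\[2pt] C^2/(96L^2), & C\ll L.\end{cases} \tag{4.3}
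$$

In a long ring the typical winding number falls as $\tau_Q^{-1/4}$, up to the logarithm in $L$. This replaces the $\tau_Q^{-1/8}$ of Eq. (4.24) in Zurek (1996). Equation (4.3) also gives the entire crossover to rings smaller than a domain.

## 5. EXPERIMENTAL IMPLICATIONS

Zurek (1996, Eq. 3.35) regarded a quench as uniform when gradients of the relative temperature are small compared with $\hat\epsilon/\hat\xi$, where $\hat\epsilon=\sqrt{\tau_0/\tau_Q}$. Take grains of size $b=\hat\xi$, so that $\tau=1$. Typical variations of the relative temperature and of its gradient are then of order $\sigma\hat\epsilon$ and $\sigma\hat\epsilon/\hat\xi$.

For small $\sigma$ a typical grain meets the criterion by a wide margin. Yet Eq. (3.10) takes over once the noise is weak enough, because the pattern is decided by the best grain in a volume $L^d$. Typical gradients are therefore not a sufficient test of uniformity.

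The mechanism can also be recognized without measuring an exponent. At a given quench rate the cells are fixed by the sample, while their phases are drawn afresh in each run. Repeated quenches of one film should produce vortices at the same junctions, each occupied in one quarter of the runs. This selection of sites occurs before the condensate saturates and does not rely on pinning. Similarly, a single ring should display the distribution $B_n(k)$ for one value of $n$, whereas Eq. (4.2) describes a collection of rings.

## 6. DISCUSSION

We have determined the initial defect configuration for the nonlinear Landau-Ginzburg quench with a random critical temperature, in any dimension and for any number of components. The domain size grows as the square root of the quench time, up to a logarithm. Kibble's independent domains and the geodesic rule become exact in the limit considered, which is why the densities and the winding statistics can be found in closed form.

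The result has definite limits. It is asymptotic, with $\theta\to0$ taken before $C/L\to\infty$. Some of its corrections vanish only as $h\to\infty$, so convergence can be very slow, particularly for small $\sigma$. We do not claim to explain any measured exponent. Defects are counted on the scale $L$ and during the interval $[t_*,t_2]$, which spans many local relaxation times. Finer structure of the cores, later coarsening and gauge fields are not addressed, nor are bounded distributions of $T_c$.

The most interesting open case lies beyond the upper end of Eq. (2.3). Once $\epsilon_*$ falls below $h$, the best grains saturate while most of the sample is still normal, and the argument of Section 3 no longer applies. We expect a different law there, in which ordered islands imprint their phases on those that condense later. The result above should therefore not be extrapolated to $\tau_Q\to\infty$ at fixed noise.
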